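# A short proof of the bootstrap percolation threshold in random hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang, Koch and Makai determined the critical number of initially infected vertices for $r$-neighbourhood bootstrap percolation on $H_k(n,p)$, with an exponentially small failure probability. We give a short, self-contained proof of their theorem at full strength. A single coupling reduces both sides of the threshold to counting components in a very sparse random hypergraph with independent edges.

## 1. Introduction

Fix integers $k,r\ge2$. In the random hypergraph $H_k(n,p)$, each $k$-subset of $[n]$ is an edge independently with probability $p$. Two distinct vertices are *neighbours* if some edge contains both. In $r$-bootstrap percolation, a set of $a$ *seeds* is infected initially, and any vertex with at least $r$ infected neighbours becomes infected. Let $A_\infty$ be the final infected set. Put

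$$
q=\binom n{k-2}p,\qquad
\eta=\begin{cases}2k-3,&r=2,\\ 1,&r\ge3,\end{cases}\qquad
a^*=\left(\frac{(r-1)!}{\eta nq^r}\right)^{1/(r-1)},\qquad
a_c=\left(1-\frac1r\right)a^*.
$$

**Theorem** (Kang, Koch and Makai [7, Theorem 2]). *Suppose that $n^{-1}\ll n^{k-2}p\ll n^{-1/r}$, and fix $\varepsilon>0$. Run $r$-bootstrap percolation on $H_k(n,p)$ from a uniformly random set of $a$ seeds. With probability $1-\exp(-\Omega(a^*))$ the following hold.*

*(i) If $a\le(1-\varepsilon)a_c$, then $|A_\infty|\le a^*$.*

*(ii) If $a\ge(1+\varepsilon)a_c$, then $|A_\infty|=(1-o(1))n$.*

### Previous work

For graphs ($k=2$), the threshold is due to Janson, Łuczak, Turova and Vallier [5]. Exponential bounds appear in [6, 8], and precise large deviation estimates in [1, 10]. The graph case rests on the fact that different uninfected vertices acquire infected neighbours independently. This fails for $k\ge3$.

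The hypergraph threshold was announced in [6] and proved, with the exponential bound, in [7]. That is the only complete proof for $k\ge3$ that I know of. It uses a different auxiliary process for each part.

- For (i), a query process examines four families of configurations. It is controlled by the FKG inequality and a bounding trajectory, and then by a branching process and the Dwass identity.
- For (ii), a second process tracks the number of vertices with at least $i$ active neighbours, for each $i\le r$. This requires a Chernoff bound for dependent variables, estimates for intersecting tuples of edges, and a final martingale argument.

### What is new

The contribution of this paper is the proof. We build $H_k(n,p)$ from independent $(k-1)$-uniform hypergraphs $L_1,L_2,\dots$, where $L_i$ supplies the new edges at the $i$-th infected vertex. Two deterministic inequalities (Lemma 1) bound the infection from above and below in terms of the components of $L_1\cup\dots\cup L_t$.

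For fixed $t$, this union is a binomial random hypergraph whose definition does not involve the infection. So there are no trajectories to track, and no estimate is conditioned on the history of the process. The theorem follows from two exponential moment bounds (Lemma 3) and a union bound (Lemma 4). The only probabilistic results quoted are Markov's inequality and the Chernoff bound $\mathbb P(Z\le \mathbb EZ/2)\le e^{-\mathbb EZ/8}$ for a binomial variable $Z$.

Several ingredients are borrowed. Exploring one vertex at a time goes back to Scalia-Tomba [9], and for $k=2$ our coupling is the one used in [5]. The role of stars and the explanation of $\eta$ come from [6, 7]. Lemma 3 uses the usual bound for disjoint occurrences (compare [2]) and the device of differentiating a Laplace transform, as in [4] and [3].

### Conventions

We condition on the seed set and treat it as fixed. In (ii), monotonicity lets us assume $a=\lceil(1+\varepsilon)a_c\rceil$. Write

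$$
m=a^*,\qquad d=nq,\qquad \tau=\left\lceil\frac1{q\log d}\right\rceil,\qquad I=\{t\in\mathbb Z: m/2\le t\le\tau\}.
$$

The hypothesis on $p$ says that $d\to\infty$ and $m\to\infty$. Also $q\to0$ and $mq=\Theta(d^{-1/(r-1)})$. Hence

$$
a=O(m),\qquad m\ll\tau\ll 1/q\ll n.
$$

Throughout, $n$ is large and all asymptotic estimates are uniform in $t\in I$. Define

$$
\mu_t=\frac{n(tq)^r}{r!},\qquad\text{so that}\qquad \eta\mu_t=\frac{t^r}{r\,m^{r-1}}. \tag{1}
$$

For $t\in I$ we have $\mu_t=\Omega(t)$, and in particular $a=O(\mu_t)$.

## 2. The coupling

Let $L_1,\dots,L_n$ be independent copies of $H_{k-1}(n,p)$. For $k=2$ their edges are singletons. We construct a $k$-uniform hypergraph $H$ together with an ordering $u_1,\dots,u_n$ of $[n]$. Write $U_i=\{u_1,\dots,u_i\}$. Start with no edges, and for $i=1,\dots,n$ do the following.

1. Call a vertex outside $U_{i-1}$ *ready* if it is a seed or has at least $r$ neighbours in $U_{i-1}$ in the current $H$. Let $u_i$ be the least ready vertex. If none is ready, let $u_i$ be the least vertex outside $U_{i-1}$.
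2. For every $f\in L_i$ disjoint from $U_i$, add the edge $f\cup\{u_i\}$ to $H$.

Each $k$-set is decided exactly once, at the step when its first vertex is chosen. Since $u_1,\dots,u_i$ are determined by $L_1,\dots,L_{i-1}$, the decisions at step $i$ are, given the past, independent with success probability $p$. Thus $H$ has the law of $H_k(n,p)$.

Let $T\le n$ be the number of steps completed when, for the first time, no vertex is ready. By induction, every vertex of $U_T$ is eventually infected in $H$. Conversely, $U_T$ contains the seeds, and all edges meeting $U_T$ have been added by step $T$, so no other vertex has $r$ neighbours in $U_T$. Hence

$$
A_\infty=U_T,\qquad |A_\infty|=T.
$$

Let $G_t$ be the union of $L_1,\dots,L_t$, including the edges not used in constructing $H$. Give the edges of $L_i$ *colour* $i$. The same set in two colours counts as two edges. Thus $G_t$ contains each of $t\binom n{k-1}$ *possible edges* independently with probability $p$.

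A *cluster* is a nonempty connected set $F$ of possible edges. We write $|F|$ for its number of edges and $V(F)$ for their union. The *components* of $G_t$ are the maximal clusters it contains. The *degree* of a vertex is the number of edges containing it.

- A *star* is a cluster with no seed that consists of $r$ edges of distinct colours, which share one vertex (the *centre*) and are otherwise pairwise disjoint. If $r=2$, a star has $2k-3=\eta$ vertices.
- A cluster is *exceptional* if it is not a star, but contains a seed or a vertex of degree at least $r$.

Give each cluster the weight

$$
w(F)=\begin{cases}\eta&\text{if $F$ is a star},\\ k|F|&\text{if $F$ is exceptional},\\ 0&\text{otherwise}.\end{cases}
$$

Let $W_t$ be the total weight of the components of $G_t$, and let $S_t$ be the number of components that are stars.

**Lemma 1.** *If $1\le t\le T$, then*

$$
t\le a+W_t\qquad\text{and}\qquad a+\eta S_t\le T.
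$$

*Proof.* Suppose that $j\le t$ and $u_j$ is not a seed. Then $u_j$ has at least $r$ neighbours in $U_{j-1}$ in $H$. Every edge of $H$ that contains $u_j$ and meets $U_{j-1}$ has the form $f\cup\{u_i\}$, with $i<j$ and $u_j\in f\in L_i$. So $u_j$ lies in a component $C$ of $G_t$, and each such edge has at most one vertex outside $V(C)$. Counting the neighbours outside and inside $V(C)$ gives

$$
\deg_{G_{j-1}}(u_j)+|V(C)\cap U_{j-1}|\ge r. \tag{2}
$$

In particular:

> $(*)$ If a component with no seed meets $U_t$, and $u_j$ is its earliest vertex, then $u_j$ lies in at least $r$ edges of colour less than $j$.

For the first inequality, it suffices to show that each component $C$ contains at most $w(C)$ vertices of $U_t$. If $C$ is exceptional, or is a star and $r=2$, this holds because $|V(C)|\le w(C)$. If $w(C)=0$, it follows from $(*)$. Finally, let $C$ be a star with $r\ge3$. By $(*)$, its earliest vertex in $U_t$, if there is one, is the centre. For a second vertex, the left side of (2) would be at most $1+1<r$. So $C$ has at most $1=\eta$ vertex in $U_t$.

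For the second inequality, let $C$ be a star component. By $(*)$, if $u_j\in V(C)$ and $j\le t$, then $j$ exceeds all $r$ colours of $C$. So each edge $f$ of $C$, of colour $i$ say, is disjoint from $U_i$, and therefore $f\cup\{u_i\}\in H$. These $r$ vertices $u_i$ are distinct, and they are infected because $i\le T$. Hence the centre is infected. If $r=2$, each of the two edges $f\cup\{u_i\}$ now contains two infected vertices, so all of $V(C)$ is infected.

Thus every star component contains at least $\eta$ vertices of $A_\infty$. These components are vertex-disjoint and contain no seeds, so $T\ge a+\eta S_t$. ∎

## 3. The components of $G_t$

This section does not involve the infection. Fix $t\in I$. Each vertex lies in $D=t\binom{n-1}{k-2}$ possible edges. Put $x=Dp$. Then

$$
x=(1+o(1))\,tq=o(1),\qquad \mu_t=(1+o(1))\,\frac{nx^r}{r!}.
$$

**Lemma 2.**

*(a) There are $(1+o(1))\mu_tp^{-r}$ stars, and $o(\mu_tp^{-r})$ other sets of $r$ possible edges with a common vertex.*

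*(b) A given vertex lies in at most $(2^kD)^j$ clusters with $j$ edges.*

*Proof.* (a) There are $nD^r$ ways to choose a vertex $v$ and a sequence of $r$ possible edges containing $v$. In a uniformly random such choice, a colour repeats with probability $O(1/t)$, two edges share a vertex other than $v$ with probability $O(1/n)$, and some edge contains a seed with probability $O(a/n)$. So all but $o(nD^r)$ choices give a star. Each star arises from exactly $r!$ choices.

(b) Explore the cluster from the given vertex by breadth-first search, breaking ties by label. At each vertex, list its edges that have not yet been listed. There are at most $(k-1)j$ vertices. After padding with zeros, the lengths of the lists form a sequence of $(k-1)j$ nonnegative integers with sum $j$. There are $\binom{kj-1}{j}\le2^{kj}$ such sequences. Given the sequence, each successive edge has at most $D$ choices. ∎

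The next lemma says that $W_t/\eta$ has a Poisson-type upper tail and $S_t$ has a Poisson-type lower tail, both with parameter $\mu_t$.

**Lemma 3.** *For every fixed $s>0$,*

$$
\log\mathbb E\,e^{sW_t}\le\big(e^{s\eta}-1+o(1)\big)\mu_t, \tag{3}
$$

$$
\log\mathbb E\,e^{-sS_t}\le\big(e^{-s}-1+o(1)\big)\mu_t. \tag{4}
$$

*Proof of (3).* Put $z_F=e^{sw(F)}-1\ge0$. Then $e^{sW_t}=\prod_C(1+z_C)$, where $C$ runs over the components of $G_t$. Expand this product as a sum over families of components. A given family $\mathcal F$ of clusters can consist of components only if its members are edge-disjoint, and then it does so with probability at most $\prod_{F\in\mathcal F}p^{|F|}$. Therefore

$$
\mathbb E\,e^{sW_t}\le\prod_F\big(1+z_Fp^{|F|}\big)\le\exp\Big(\sum_Fz_Fp^{|F|}\Big),
$$

where $F$ runs over all clusters.

By Lemma 2(a), stars contribute $(e^{s\eta}-1+o(1))\mu_t$ to the last sum. An exceptional cluster contains a seed, or has more than $r$ edges, or is a non-star set of $r$ edges with a common vertex. Put $y=2^ke^{sk}x=o(1)$. By Lemma 2, these three kinds contribute at most

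$$
a\sum_{j\ge1}y^j+n\sum_{j>r}y^j+o(\mu_t)=O(ax+nx^{r+1})+o(\mu_t)=o(\mu_t).
$$

All other clusters have $z_F=0$. ∎

*Proof of (4).* Let $\phi(\sigma)=\mathbb E\,e^{-\sigma S_t}$ for $0\le\sigma\le s$. For a star $F$, define:

- $\mathcal C_F$, the event that $F$ is a component of $G_t$;
- $Z_F$, the number of edges of $G_t$ that meet $V(F)$;
- $R_F$, the number of star components of the hypergraph obtained from $G_t$ by deleting those edges.

Both $\mathcal C_F$ and $Z_F$ are determined by the possible edges meeting $V(F)$, so they are independent of $R_F$. There are at most $rkD$ such possible edges. Hence

$$
\mathbb P(\mathcal C_F)\ge p^r(1-rkx)=(1-o(1))p^r,\qquad
\mathbb E\,e^{skZ_F}\le\exp\big(e^{sk}rkx\big)=1+o(1).
$$

Each deleted edge touches at most $k$ of the components counted by $R_F$, so $S_t\ge R_F-kZ_F$. By independence,

$$
\phi(\sigma)\le(1+o(1))\,\mathbb E\,e^{-\sigma R_F}.
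$$

On $\mathcal C_F$ we have $S_t=R_F+1$. Summing over all stars $F$ and using Lemma 2(a), we obtain

$$
-\phi'(\sigma)=\mathbb E\big[S_te^{-\sigma S_t}\big]
=\sum_F\mathbb P(\mathcal C_F)\,e^{-\sigma}\,\mathbb E\,e^{-\sigma R_F}
\ge(1-o(1))\,\mu_t\,e^{-\sigma}\phi(\sigma),
$$

uniformly in $\sigma\in[0,s]$. Divide by $\phi(\sigma)$ and integrate from $0$ to $s$. Since $\phi(0)=1$, this gives (4). ∎

## 4. Proof of the theorem

Write $h(z)=z\log z-z+1$. This is positive for all $z>0$ with $z\ne1$.

### Part (i)

Let $t=\lceil m\rceil\in I$ and $\lambda=1+(r-1)\varepsilon$. If $T>m$, then $T\ge t$, and Lemma 1 gives

$$
W_t\ge m-a\ge m-(1-\varepsilon)\Big(1-\frac1r\Big)m=\frac{\lambda m}r.
$$

By (1), $\mu_t=(1+o(1))\,m/(r\eta)$. Markov's inequality and (3), with $e^{s\eta}=\lambda$, now yield

$$
\mathbb P(T>m)\le e^{-s\lambda m/r}\,\mathbb E\,e^{sW_t}\le\exp\Big(-\big(h(\lambda)-o(1)\big)\frac m{r\eta}\Big).
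$$

This proves (i). ∎

### Part (ii)

Put $\gamma=d^{-1/(2k)}=o(1)$. Call a set $X\subseteq[n]$ *closed* if no vertex outside $X$ has at least $r$ neighbours in $X$ in $H$. The set $A_\infty$ is closed.

**Lemma 4.** *With probability at least $1-e^{-n}$, there is no closed set $X$ with $\gamma n\le|X|\le(1-\gamma)n$.*

*Proof.* Note that $\gamma n\to\infty$, because $d\le n$. Fix $X$ with size in the stated range. The number $Z$ of edges of $H$ with exactly one vertex outside $X$ is binomial, with mean

$$
(n-|X|)\binom{|X|}{k-1}p=\Omega(\gamma^kn^kp)=\Omega(n\sqrt d).
$$

If $X$ is closed, each outside vertex has fewer than $r$ neighbours in $X$, so it lies in at most $2^r$ of these edges. Then $Z\le2^rn\le\mathbb EZ/2$. By the Chernoff bound, this has probability $e^{-\Omega(n\sqrt d)}$. Sum over the at most $2^n$ sets $X$. ∎

It remains to show that $T\ge\gamma n$ with probability $1-e^{-\Omega(m)}$. Let $\theta=(1+\varepsilon)^{1-r}<1$. Apply the AM–GM inequality to $\theta t^r/m^{r-1}$ and $r-1$ copies of $(1+\varepsilon)m$. Their geometric mean is $t$, so by (1),

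$$
t\le(1+\varepsilon)\Big(1-\frac1r\Big)m+\frac{\theta t^r}{r\,m^{r-1}}\le a+\theta\eta\mu_t\qquad\text{for all }t\ge0. \tag{5}
$$

For $t\in I$, Markov's inequality and (4), with $e^{-s}=\theta$, give

$$
\mathbb P(S_t\le\theta\mu_t)\le e^{s\theta\mu_t}\,\mathbb E\,e^{-sS_t}\le\exp\big(-(h(\theta)-o(1))\mu_t\big)=e^{-\Omega(t)}.
$$

Summing this geometric bound over $t\in I$ shows that, with probability $1-e^{-\Omega(m)}$,

$$
S_t>\theta\mu_t\qquad\text{for every }t\in I. \tag{6}
$$

Assume (6). We have $T\ge a\ge m/2$. If $T\le\tau$, then $T\in I$, and Lemma 1, (6) and (5) give the contradiction

$$
T\ge a+\eta S_T>a+\theta\eta\mu_T\ge T.
$$

So $T>\tau$. Applying Lemma 1 and (6) with $t=\tau$, we get

$$
T\ge S_\tau>\theta\mu_\tau\ge\frac{\theta n}{r!\,(\log d)^r}\ge\gamma n.
$$

Since $A_\infty$ is closed and $m\le n$, Lemma 4 now shows that

$$
\mathbb P\big(|A_\infty|\le(1-\gamma)n\big)\le e^{-\Omega(m)}+e^{-n}=e^{-\Omega(a^*)}.
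$$

This proves (ii). ∎

## References

[1] O. Angel and B. Kolesnik, Large deviations for subcritical bootstrap percolation on the Erdős–Rényi graph, *J. Stat. Phys.* 185 (2021), Paper No. 8.

[2] P. Erdős and P. Tetali, Representations of integers as the sum of $k$ terms, *Random Structures Algorithms* 1 (1990), 245–261.

[3] S. Ghosh, L. Goldstein and M. Raič, Concentration of measure for the number of isolated vertices in the Erdős–Rényi random graph by size bias couplings, arXiv:1106.0048 (2011).

[4] S. Janson, Poisson approximation for large deviations, *Random Structures Algorithms* 1 (1990), 221–229.

[5] S. Janson, T. Łuczak, T. Turova and T. Vallier, Bootstrap percolation on the random graph $G_{n,p}$, *Ann. Appl. Probab.* 22 (2012), 1989–2047.

[6] M. Kang, C. Koch and T. Makai, Bootstrap percolation in random $k$-uniform hypergraphs, *Electron. Notes Discrete Math.* 49 (2015), 595–601.

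[7] M. Kang, C. Koch and T. Makai, Bootstrap percolation on the binomial random $k$-uniform hypergraph, arXiv:2403.12775 (2024).

[8] M. Kang and T. Makai, A simple proof of almost percolation on $G(n,p)$, arXiv:1608.00800 (2016). Conference version: Bootstrap percolation on $G(n,p)$ revisited, *Proc. AofA 2016*.

[9] G.-P. Scalia-Tomba, Asymptotic final-size distribution for some chain-binomial processes, *Adv. in Appl. Probab.* 17 (1985), 477–495.

[10] G. L. Torrisi, M. Garetto and E. Leonardi, A large deviation approach to super-critical bootstrap percolation on the random graph $G_{n,p}$, *Stochastic Process. Appl.* 129 (2019), 1873–1902.
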